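\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A short construction of an asymptotic $\ell_2$ HI space]
{A Short Construction of a Hereditarily Indecomposable Asymptotic $\ell_2$ Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of G. Androulakis and K. Beanland that an asymptotic $\ell_2$ Banach space can be hereditarily indecomposable. One averaging lemma and a one-line recursion replace the tree analysis of the norming functionals.
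\end{abstract}

\maketitle

\section{Introduction}

An infinite dimensional Banach space is \emph{hereditarily indecomposable} (HI) if none of its closed subspaces is the topological direct sum of two infinite dimensional closed subspaces. W.T. Gowers and B. Maurey \cite{GM} found the first such space, and with it solved the unconditional basic sequence problem. Their methods later led to the solution of the scalar-plus-compact problem by S.A. Argyros and R.G. Haydon \cite{AH}.

It is natural to ask how much regularity an HI space can have. It can have an asymptotically unconditional basis (Gowers \cite{Go}), it can be asymptotic $\ell_1$ (Argyros and I. Deliyanni \cite{AD}), and it can be uniformly convex (V. Ferenczi \cite{F}). Maurey \cite{M} asked whether it can be asymptotic $\ell_p$ for $1<p<\infty$, and Gowers \cite{Go} conjectured that it can.

We fix some notation. Scalars are real, and $(e_n)$ is the unit vector basis of the space $c_{00}$ of finitely supported sequences. Elements of $c_{00}$ also act on $c_{00}$ as functionals, and in that role we write $e_n^*$ for $e_n$. The range $\ran x$ is the smallest interval containing $\supp x$, and $Ex$ is the restriction of $x$ to an interval $E$. We write $x<y$ if $\max\supp x<\min\supp y$, and $d\le x$ if $d\le\min\supp x$; the same symbols are used for sets. A \emph{block sequence} is a sequence $x_1<x_2<\cdots$ of non-zero vectors, and a \emph{block subspace} is the linear span of an infinite block sequence. The following theorem is due to G. Androulakis and K. Beanland \cite{AB}.

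\begin{thm}\label{thm:main}
There is an HI Banach space $X$ with a normalized bimonotone basis $(e_n)$ which is asymptotic $\ell_2$. More precisely, whenever $d\le x_1<\dots<x_d$,
\[
\frac1{16}\Bigl(\sum_{k=1}^d\|x_k\|^2\Bigr)^{1/2}\le\Bigl\|\sum_{k=1}^d x_k\Bigr\|\le\sqrt3\,\Bigl(\sum_{k=1}^d\|x_k\|^2\Bigr)^{1/2},
\]
and the upper estimate holds without the condition $d\le x_1$.
\end{thm}

Deliyanni and A. Manoussakis \cite{DM} constructed asymptotic $\ell_p$ HI spaces for all $1<p<\infty$, and also showed that the duals of their spaces are HI. We do not treat these further results.

The labor in such constructions lies in the upper estimates. In \cite{AB}, which follows I. Gasparis \cite{Ga}, each norming functional is represented by a tree. The tree is cut by a decomposition lemma, and the pieces are estimated in a long series of cases. The other standard route transfers the estimates to an auxiliary space through a ``basic inequality''; see \cite{AMM} for a recent account. The method of Argyros and P. Motakis \cite{AM} is different again, but its spaces have $c_0$ spreading models and so are not asymptotic $\ell_2$.

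The present proof uses no tree analysis, auxiliary space or basic inequality. It rests on three observations.
\begin{enumerate}
\item It is enough to estimate a functional $f$ on a block sequence $(x_k)$ after deleting three terms of $(f(x_k))_k$. One averaging lemma then disposes of all deleted terms and all overlaps of supports (Lemma \ref{lem:av}).
\item If a whole scale of norms $\|x\|_r$ is estimated together with $\|x\|$, then all functionals of small weight are handled by the recursion \eqref{eq:rec}. The resulting Proposition \ref{prop:main} serves both the unconditional and the conditional step.
\item The cancellation responsible for the HI property can be arranged once, at the start. Special functionals may then have arbitrary coefficients and skip terms. As a result, the coding needs no growth condition and no alternating sums have to be estimated.
\end{enumerate}

The framework is inherited. Coding originates with Maurey and H.P. Rosenthal \cite{MR}. The passage from rapidly increasing sequences to exact pairs and then to special sequences comes from Th. Schlumprecht \cite{S} and from \cite{GM}, and its version for Schreier families comes from \cite{AD}. Norms like $\|\cdot\|_r$ are familiar from work on distortion \cite{S,AD,AO}. Exact pairs with $f(x)=0$ appear, for example, in \cite{AH}. Our space is a variant of the one in \cite{AB}, from which we take the $\ell_2$ coefficients and the squared averages. Lemmas \ref{lem:upper} and \ref{lem:flat} adapt the arguments of \cite[Proposition 3.2 and Lemma 3.7]{AB}. We assume only the elementary properties of the Schreier families and the small perturbation principle for bases.

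\section{The Construction of the Space $X$}

The Schreier families \cite{AA} are defined as follows. The family $S_0$ consists of the subsets of $\N$ with at most one element. The family $S_{r+1}$ consists of $\emptyset$ and the unions of non-empty sets $F_1<\dots<F_d$ in $S_r$ with $d\le F_1$. These families increase with $r$. Each is closed under taking subsets and under \emph{spreading}, that is, moving the elements of a set to the right while keeping their order. They also have the \emph{convolution property}: if $F_1<\dots<F_d$ lie in $S_{r'}$ and $\{\min F_i:i\le d\}\in S_r$, then $\bigcup_iF_i\in S_{r+r'}$. A finite block sequence $(f_s)$, possibly empty, is \emph{$S_r$-admissible} if $\{\min\supp f_s\}_s\in S_r$.

The next lemma is well known \cite{AD,AMT}. We include its proof.

\begin{lem}\label{lem:mu}
Let $r\ge0$, $\vp>0$, and let $L\subset\N$ be infinite. There is a probability measure $\mu$ on $L$ with $\supp\mu\in S_{r+1}$ and $\mu(F)\le\vp$ for all $F\in S_r$.
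\end{lem}

\begin{proof}
Fix an integer $d\ge2/\vp$ and assume, as we may, that $d\le L$. For $r=0$ take the uniform measure on $d$ points of $L$. For $r\ge1$ use induction to choose probability measures $\mu_1<\dots<\mu_d$ on $L$, with supports in $S_r$, such that
\[
\mu_l(G)\le\frac{\vp}{2\max\supp\mu_{l-1}}\qquad(l>1,\ G\in S_{r-1}).
\]
Let $\mu$ be their mean. If $F\in S_r$ and $i$ is the first index with $\mu_i(F)>0$, then $F$ is a union of at most $\max\supp\mu_i$ sets from $S_{r-1}$. Hence $\mu_l(F)\le\vp/2$ for $l>i$, and $\mu(F)\le1/d+\vp/2\le\vp$.
\end{proof}

We need just one sequence of parameters. Put
\[
M=\{2^{2^j}:j\ge2\}=\{16,256,\dots\}.
\]
Let $M_0$ and $M_1$ be the parts of $M$ given by even and odd $j$ respectively, so that $16\in M_0$. If $m<w$ are in $M$, then $m^2\le w$. Also,
\begin{equation}\label{eq:sum}
\sum_{w\in M,\ w>m}\frac1w\le\frac2{m^2}\qquad(m\in M).
\end{equation}
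Fix any injection $\sigma$ into $M_0$ from the set of all finite sequences, including the empty one, of rational vectors in $c_{00}$.

\begin{defn}
Let $W_\infty=\{\pm e_n^*:n\in\N\}$. The sets $W_m$ $(m\in M)$, with $W=W_\infty\cup\bigcup_{m\in M}W_m$, are the smallest sets such that
\begin{equation}\label{eq:op}
\frac1m\sum_s\lambda_sf_s\in W_m
\end{equation}
whenever $(f_s)$ is an $m$-family and the $\lambda_s$ are rationals with $\sum_s\lambda_s^2\le1$. The terms used here have the following meaning.
\begin{enumerate}
\item For $m\in M_0$, an \emph{$m$-family} is any $S_m$-admissible family in $W$.
\item A block sequence $(g_i)_{i=1}^d$ is \emph{special} if $g_i\in W_{w_i}$ for all $i$, where $w_i=\sigma(g_1,\dots,g_{i-1})$.
\item For $m\in M_1$, an \emph{$m$-family} is an $S_m$-admissible family in $W$ of the form $(Eg_i)_{i\in A}$. Here $(g_i)_{i=1}^d$ is special, $E$ is an interval, and $A$ is any subset of $\{i\le d:w_i>m\}$.
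\end{enumerate}
The members of $W_m$, for $m\in M\cup\{\infty\}$, are said to have \emph{weight} $m$. A functional may have several weights.
\end{defn}

These sets are obtained from $W_\infty$ by applying \eqref{eq:op} in countably many stages, so we may argue by induction on the stage at which a functional appears. The empty family gives $0\in W_m$. Subfamilies of $m$-families are $m$-families. By induction, each $W_m$ with $m\in M$ is symmetric and closed under restriction to intervals, and its members have rational coordinates of modulus at most $1/m$.

Let $X$ be the completion of $c_{00}$ under the norm
\[
\|x\|=\sup_{f\in W}f(x).
\]
Then $(e_n)$ is a normalized bimonotone basis of $X$. For $x\in c_{00}$, a finite family $\F=(f_s)$ in $W$, and an integer $r\ge0$, put
\[
\F[x]=\Bigl(\sum_sf_s(x)^2\Bigr)^{1/2},\qquad
\|x\|_r=\sup\{\F[x]:\F\subset W\text{ is $S_r$-admissible}\}.
\]
The norms $\|\cdot\|_r$ increase with $r$, and $\|\cdot\|_0=\|\cdot\|$.

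\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $\F$ is an $m$-family, then $\F[x]\le m\|x\|$. In particular $\|x\|_r\le m\|x\|$ whenever $r\le m\in M_0$.
\item If $(x_k)$ is $S_r$-admissible, then $\|\sum_kx_k\|_{r+r'}^2\ge\sum_k\|x_k\|_{r'}^2$.
\item If $\F$ is $S_r$-admissible and its members have weights at most $n\in\N$, then $\F[x]\le\frac1{16}\|x\|_{r+n}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the supremum over $(\lambda_s)$ in \eqref{eq:op}.

For (2), note that $\|x_k\|_{r'}$ can be computed with families supported in $\ran x_k$. By spreading and convolution, the union of one such family for each $k$ is $S_{r+r'}$-admissible.

For (3), write each $f_s\in\F$ in the form \eqref{eq:op}, with non-zero coefficients and a family $\F_s$. By the Cauchy--Schwarz inequality $|f_s(x)|\le\frac1{16}\F_s[x]$. By convolution $\bigcup_s\F_s$ is $S_{r+n}$-admissible.
\end{proof}

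\section{Preliminary Estimates}

We first show that $X$ is asymptotic $\ell_2$. We say that $f$ \emph{meets} $x$ if their ranges intersect.

\begin{lem}\label{lem:upper}
Let $(x_k)$ be a block sequence with $\|x_k\|\le1$ for all $k$.
\begin{enumerate}
\item For every $f\in W$ we have $\sum_kf(x_k)^2\le3$.
\item If $m\in M$, $f\in W_m$ and $\|x_k\|_m\le1$ for all $k$, then $\sum_kf(x_k)^2\le5/m^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for $f\in W_\infty$. Let $f=\frac1m\sum_s\lambda_sf_s$, where $\F=(f_s)$ is an $m$-family whose members satisfy (1). The vectors $x_k$ that meet at most one $f_s$ contribute to $\sum_kf(x_k)^2$ at most
\[
\frac1{m^2}\sum_s\lambda_s^2\sum_kf_s(x_k)^2\le\frac3{m^2}.
\]
Each $f_s$ meets at most two of the remaining vectors, because such a vector has an endpoint of $\ran f_s$ in its range. For these vectors we use
\[
f(x_k)^2\le\frac{\F[x_k]^2}{m^2}\sum_{s:\ f_s\text{ meets }x_k}\lambda_s^2 .
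\]
Altogether
\[
\sum_kf(x_k)^2\le\frac{3+2\sup_k\F[x_k]^2}{m^2}.
\]
Since $\F[x_k]\le m$ by Lemma \ref{lem:basic}(1), part (1) follows by induction. Under the hypothesis of (2) we have $\F[x_k]\le1$, and the same inequality gives (2).
\end{proof}

\begin{cor}\label{cor:as}
The two estimates of Theorem \ref{thm:main} hold in $X$.
\end{cor}

\begin{proof}
The upper estimate follows from Lemma \ref{lem:upper}(1), applied to $(x_k/\|x_k\|)$, and the Cauchy--Schwarz inequality. If $d\le x_1<\dots<x_d$, then parts (2) and (1) of Lemma \ref{lem:basic} give
\[
\Bigl(\sum_k\|x_k\|^2\Bigr)^{1/2}\le\Bigl\|\sum_kx_k\Bigr\|_1\le16\Bigl\|\sum_kx_k\Bigr\|.\qedhere
\]
\end{proof}

\begin{defn}
Let $(x_k)$ be an infinite block sequence.
\begin{enumerate}
\item An \emph{$S_r$-average} of $(x_k)$ is a vector $\sum_{k\in K}a_kx_k$, where $(x_k)_{k\in K}$ is $S_r$-admissible, $a_k>0$ and $\sum_{k\in K}a_k^2=1$.
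\item A functional $f$ is \emph{$\eta$-small} on $(x_k)$ if one can delete at most three terms from $(f(x_k))_k$ so that what remains has $\ell_2$-norm at most $\eta$.
\item The sequence $(x_k)$ is \emph{flat} if $\|x_k\|_k\le1$ for all $k$.
\end{enumerate}
\end{defn}

Smallness and flatness both pass to subsequences. The next lemma turns estimates for single functionals into estimates for admissible families.

\begin{lem}\label{lem:av}
Let $(x_k)$ be an infinite block sequence with $\|x_k\|\le1$, and let $r\ge0$ and $\delta>0$. There is an $S_{r+1}$-average $x$ of $(x_k)$ such that
\[
\F[x]\le\eta+\delta
\]
whenever $\eta\ge0$ and $\F\subset W$ is an $S_r$-admissible family of functionals that are $\eta$-small on $(x_k)$. In particular $\|x\|_r\le\sqrt3+\delta$.
\end{lem}

\begin{proof}
Choose $m\in M_0$ with $m\ge r$, and then $\vp>0$ with $m\sqrt{24\vp}\le\delta$. Put $t_k=\min\supp x_k$, and let $\mu$ be given by Lemma \ref{lem:mu} for $L=\{t_k:k\in\N\}$. Define $a_k=\mu(\{t_k\})^{1/2}$ and $x=\sum_ka_kx_k$.

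Let $\F=(f_s)$ be as in the statement. Among the indices $k$ for which $x_k$ meets $f_s$, let $B_s$ consist of the first one and of those deleted in the definition of smallness for $f_s$. Thus $|B_s|\le4$. Put $B=\bigcup_sB_s$ and $x'=\sum_{k\in B}a_kx_k$.

If $x_k$ meets both $f_s$ and $f_{s'}$, where $s<s'$, then it is the first vector to meet $f_{s'}$. So for $k\notin B$ the vector $x_k$ meets at most one member of $\F$. The Cauchy--Schwarz inequality now gives
\[
\F[x-x']^2\le\sum_s\eta^2\sum_{k\notin B:\ f_s\text{ meets }x_k}a_k^2\le\eta^2 .
\]

It remains to estimate $x'$. The set $B$ is a union of four sets, each formed by picking at most one index from each $B_s$. Let $\{k_1<\dots<k_q\}$ be one of the four, with $k_i$ picked from $B_{s_i}$. Then $s_1<\dots<s_q$, and
\[
t_{k_{i+1}}>\max\supp x_{k_i}\ge\min\supp f_{s_i}\qquad(i<q).
\]
By spreading $\{t_{k_2},\dots,t_{k_q}\}\in S_r$, and of course $\{t_{k_1}\}\in S_r$. Hence $\sum_{k\in B}a_k^2\le8\vp$. By Lemma \ref{lem:basic}(1) and the upper $\ell_2$-estimate,
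\[
\F[x']\le m\|x'\|\le m\sqrt{24\vp}\le\delta .
\]
This proves the first assertion. The second follows because every $f\in W$ is $\sqrt3$-small on $(x_k)$, by Lemma \ref{lem:upper}(1).
\end{proof}

\begin{lem}\label{lem:flat}
For every $r\ge0$, each block subspace $Y$ contains a vector $y$ with $\|y\|\ge1/2$ and $\|y\|_r\le3$.
\end{lem}

\begin{proof}
Suppose not. We claim that for each integer $t\ge0$ there is an infinite normalized block sequence $(y_k)$ in $Y$ with $\|y_k\|_{t(r+1)}\ge2^t$ for all $k$. This is trivial for $t=0$. Given such a sequence, apply Lemma \ref{lem:av} to its tails to obtain infinitely many successive $S_{r+1}$-averages $y$ with $\|y\|_r\le3$. They satisfy $\|y\|<1/2$ by assumption, and $\|y\|_{(t+1)(r+1)}\ge2^t$ by Lemma \ref{lem:basic}(2). Normalizing them proves the claim for $t+1$.

The claim and Lemma \ref{lem:basic}(1) give $2^{\lfloor m/(r+1)\rfloor}\le m$ for all $m\in M_0$. This is false for large $m$.
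\end{proof}

The next lemma is the usual extraction of a rapidly increasing sequence.

\begin{lem}\label{lem:ris}
Let $m\in M$. Every flat sequence $(x_k)$ has a subsequence on which all functionals of weight greater than $m$ are $3/m^2$-small.
\end{lem}

\begin{proof}
Choose $k_1<k_2<\cdots$ with $k_i\ge m^2\sum_{l<i}\|x_{k_l}\|_{\ell_1}$ for all $i$. Functionals of weight $\infty$ are $0$-small. Let $f\in W_w$ with $m<w<\infty$, and let $i$ be the number of indices $l$ with $k_l<w$.

For $l>i$ we have $\|x_{k_l}\|_w\le1$, so Lemma \ref{lem:upper}(2) gives
\[
\sum_{l>i}f(x_{k_l})^2\le\frac5{w^2}\le\frac5{m^4}.
\]
If $i\ge1$, delete the $i$th term. Since the coordinates of $f$ have modulus at most $1/w$, the earlier terms satisfy
\[
\sum_{l<i}|f(x_{k_l})|\le\frac{k_i}{wm^2}\le\frac1{m^2}.
\]
So the terms that remain have $\ell_2$-norm at most $\sqrt6/m^2$.
\end{proof}

We come to the main estimate. It says that, up to an error of order $1/m^2$, the norm of a suitable $S_m$-average is controlled by the functionals of weight exactly $m$.

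\begin{prop}\label{prop:main}
Let $m\in M$, and let $(x_k)$ be a flat sequence on which every $f\in W_m$ is $\eta$-small. Then there is an $S_m$-average $x$ of $(x_k)$ such that:
\begin{enumerate}
\item $\|x\|_{\sqrt m}\le2\eta+9/m^2$;
\item $\F[x]\le4/m^2$ for every $S_{m-1}$-admissible family $\F$ whose members have weights greater than $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Pass to the subsequence given by Lemma \ref{lem:ris}, and apply Lemma \ref{lem:av} with $r=m-1$ and $\delta=1/m^2$. The resulting average $x$ satisfies (2), and $\|x\|_{m-1}\le3$.

Put $n=\sqrt m$, an integer which is at least $4$. Let $r\le m-1$, and split an arbitrary $S_r$-admissible family in $W$ into three subfamilies, with weights less than $m$, equal to $m$, and greater than $m$. The weights in the first subfamily are at most $n$, so Lemma \ref{lem:basic}(3) applies to it. By the choice of $x$, the other two contribute at most $\eta+1/m^2$ and $4/m^2$. Therefore
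\begin{equation}\label{eq:rec}
\|x\|_r\le\frac1{16}\|x\|_{r+n}+\eta+\frac5{m^2}\qquad(r\le m-1).
\end{equation}
Use this for $r=n,2n,\dots,(n-2)n$. Since $\|x\|_{(n-1)n}\le\|x\|_{m-1}\le3$ and $16^{n-2}\ge n^4=m^2$, we get
\[
\|x\|_n\le\frac3{16^{n-2}}+\frac{16}{15}\Bigl(\eta+\frac5{m^2}\Bigr)\le2\eta+\frac9{m^2}.\qedhere
\]
\end{proof}

\section{The Space $X$ is Hereditarily Indecomposable}

Fix block subspaces $Y$ and $Z$ for the whole section. By the small perturbation principle, it suffices to show that no constant $C$ satisfies $\|y\|\le C\|y-z\|$ for all $y\in Y$ and $z\in Z$.

Apply Lemma \ref{lem:flat} to tails of $Y$ and $Z$ in turn. Each vector so obtained has value at least $1/3$ under some member of $W$ supported in its range. After multiplying each vector by a suitable scalar in $(0,1/6]$, we have
\[
2\le y_1<z_1<y_2<z_2<\cdots,\qquad y_k\in Y,\quad z_k\in Z,
\]
and functionals $y_k^*,z_k^*\in W$, supported in $\ran y_k$ and $\ran z_k$ respectively, with
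\[
\|y_k\|_k\le\tfrac12,\qquad\|z_k\|_k\le\tfrac12,\qquad y_k^*(y_k)=z_k^*(z_k)=\tfrac1{18}.
\]
Let $V$ be the linear span of all the $y_k$ and $z_k$. Define a linear map $P$ on $V$ by $Py_k=y_k$ and $Pz_k=0$. Our task is to show that $P$ is unbounded.

For $c>0$, call $(x,f)\in V\times W$ a \emph{$c$-pair} if
\[
\supp f\subset\ran x,\qquad f(x)=0,\qquad f(Px)\ge c.
\]
Put
\[
x_k=y_k-z_k,\qquad f_k=\tfrac1{32}(y_k^*+z_k^*)\in W_{16},\qquad c_0=\tfrac1{576}.
\]
Then $(x_k)$ is flat and each $(x_k,f_k)$ is a $c_0$-pair. Pairs can be averaged as follows.

\begin{lem}\label{lem:pair}
Let $(u_k,h_k)$ be $c$-pairs with $u_1<u_2<\cdots$, let $m\in M$, and let $x=\sum_{k\in K}a_ku_k$ be an $S_m$-average. Then $(h_k)_{k\in K}$ is $S_m$-admissible. If it is an $m$-family, then $(x,f)$ is a $c/(2m)$-pair for some $f\in W_m$.
\end{lem}

\begin{proof}
Admissibility follows by spreading. Choose rationals $\lambda_k\in[a_k/2,a_k]$ and let $f=\frac1m\sum_{k\in K}\lambda_kh_k$. For $l\ne k$ the functional $h_k$ vanishes on $u_l$ and on $Pu_l$, since $\supp Pu_l\subset\supp u_l$. Hence $f(x)=0$ and
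\[
f(Px)\ge\frac cm\sum_{k\in K}\lambda_ka_k\ge\frac c{2m}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:exact}
Let $m\in M_0$ and $N\in\N$. There is a $c_0/14$-pair $(u,h)$, with $N\le u$ and $h\in W_m$, such that:
\begin{enumerate}
\item $\|u\|_{\sqrt m}\le1$;
\item $\F[u]\le1/m$ for every $S_{m-1}$-admissible family $\F$ whose members have weights greater than $m$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:upper}(2), every member of $W_m$ is $3/m$-small on the flat sequence $(x_k)_{k\ge\max(m,N)}$. Let $x$ be the average of this sequence given by Proposition \ref{prop:main}. Then $\|x\|_{\sqrt m}\le6/m+9/m^2\le7/m$, and so $u=mx/7$ satisfies (1) and (2). Since $m\in M_0$, Lemma \ref{lem:pair} provides $h$.
\end{proof}

Now choose pairs $(u_k,h_k)$ inductively, with $u_1<u_2<\cdots$, by applying Lemma \ref{lem:exact} at step $k$ with the weight
\[
v_k=\sigma(h_1,\dots,h_{k-1}).
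\]
Every initial segment of $(h_k)$ is special. The weights $v_k$ are distinct, so they tend to infinity. One more estimate is needed.

\begin{prop}\label{prop:special}
Let $m\in M_1$ and $K_m=\{k:v_k>m\}$. Then every $g\in W_m$ is $1/m^2$-small on $(u_k)_{k\in K_m}$.
\end{prop}

Let us first see that this finishes the proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Corollary \ref{cor:as}, it remains to show that $P$ is unbounded. Let $m\in M_1$. Since $\|u_k\|_{\sqrt{v_k}}\le1$ and $v_k\to\infty$, the sequence $(u_k)_{k\in K_m}$ has a flat subsequence. Propositions \ref{prop:special} and \ref{prop:main} give an $S_m$-average $x=\sum_{k\in K}a_ku_k$, with $K\subset K_m$, such that
\[
\|x\|\le\frac{11}{m^2}.
\]
The family $(h_k)_{k\in K}$ is an $S_m$-admissible subfamily of a special sequence, and its weights $v_k$ exceed $m$. So it is an $m$-family, and Lemma \ref{lem:pair} gives
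\[
\|Px\|\ge\frac{c_0}{28m}.
\]
As $m\in M_1$ is arbitrary, $P$ is unbounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:special}]
Write $g=\frac1m\sum_{i\in A}\lambda_iEg_i$, where $(g_i)$ is special with weights $w_i=\sigma(g_1,\dots,g_{i-1})$. The $w_i$ with $i\in A$ are distinct and greater than $m$, and $Eg_i\in W_{w_i}$. For $k\in K_m$ split
\[
g(u_k)=\alpha_k+\beta_k+\gamma_k,
\]
where the three parts collect the indices $i\in A$ with $w_i<v_k$, $w_i=v_k$ and $w_i>v_k$ respectively. We estimate the three sequences $\alpha,\beta,\gamma$ indexed by $K_m$.

\emph{Smaller weights.} If $w_i<v_k$, then $w_i\le\sqrt{v_k}$, so $\|u_k\|_{w_i}\le1$. Thus for fixed $i$, Lemma \ref{lem:upper}(2) shows that $\bigl((Eg_i)(u_k)\bigr)_{k:\,v_k>w_i}$ has $\ell_2$-norm at most $3/w_i$. By the triangle inequality and \eqref{eq:sum},
\[
\|\alpha\|_{\ell_2}\le\frac1m\sum_{i\in A}\frac3{w_i}\le\frac6{m^3}.
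\]

\emph{Larger weights.} Fix $k\in K_m$. The functionals $Eg_i$ with $i\in A$ and $w_i>v_k$ form an $S_m$-admissible family, and $m\le v_k-1$. Lemma \ref{lem:exact}(2) and the Cauchy--Schwarz inequality give $|\gamma_k|\le1/(mv_k)$. By \eqref{eq:sum},
\[
\|\gamma\|_{\ell_2}\le\frac2{m^3}.
\]

\emph{Equal weights.} If $w_i=v_k$, then the injectivity of $\sigma$ forces $i=k$ and $g_l=h_l$ for all $l<k$. So for every $k\in A$ with $w_k=v_k$, other than the largest such $k$, we have $g_k=h_k$ and
\[
\beta_k=\frac{\lambda_k}m\,h_k(Eu_k).
\]
Since $h_k(u_k)=0$, this vanishes if $\ran u_k$ is contained in $E$ or disjoint from $E$. That is the case for all but at most two values of $k$. Hence $\beta$ has at most three non-zero terms.

After these three indices are deleted, the sequence $(g(u_k))_{k\in K_m}$ has $\ell_2$-norm at most $8/m^3\le1/m^2$.
\end{proof}

\begin{thebibliography}{AMM}

\bibitem[AA]{AA} D.E. Alspach and S.A. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992).

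\bibitem[AB]{AB} G. Androulakis and K. Beanland, \emph{A hereditarily indecomposable asymptotic $\ell_2$ Banach space}, Glasg. Math. J. \textbf{48} (2006), 503--532. Numbering refers to arXiv:math/0601778.

\bibitem[AO]{AO} G. Androulakis and E. Odell, \emph{Distorting mixed Tsirelson spaces}, Israel J. Math. \textbf{109} (1999), 125--149.

\bibitem[AD]{AD} S.A. Argyros and I. Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 973--995.

\bibitem[AH]{AH} S.A. Argyros and R.G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. \textbf{206} (2011), 1--54.

\bibitem[AMM]{AMM} S.A. Argyros, A. Manoussakis and P. Motakis, \emph{The HI extension of the standard HI spaces}, arXiv:2407.20030.

\bibitem[AMT]{AMT} S.A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. \textbf{107} (1998), 157--193.

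\bibitem[AM]{AM} S.A. Argyros and P. Motakis, \emph{A dual method of constructing hereditarily indecomposable Banach spaces}, Positivity \textbf{20} (2016), 625--662.

\bibitem[DM]{DM} I. Deliyanni and A. Manoussakis, \emph{Asymptotic $\ell_p$ hereditarily indecomposable Banach spaces}, Illinois J. Math. \textbf{51} (2007), 767--803.

\bibitem[F]{F} V. Ferenczi, \emph{A uniformly convex hereditarily indecomposable Banach space}, Israel J. Math. \textbf{102} (1997), 199--225.

\bibitem[Ga]{Ga} I. Gasparis, \emph{A continuum of totally incomparable hereditarily indecomposable Banach spaces}, Studia Math. \textbf{151} (2002), 277--298.

\bibitem[Go]{Go} W.T. Gowers, \emph{A hereditarily indecomposable space with an asymptotic unconditional basis}, Oper. Theory Adv. Appl. \textbf{77} (1995), 112--120.

\bibitem[GM]{GM} W.T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

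\bibitem[M]{M} B. Maurey, \emph{A remark about distortion}, Oper. Theory Adv. Appl. \textbf{77} (1995), 131--142.

\bibitem[MR]{MR} B. Maurey and H.P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977), 77--98.

\bibitem[S]{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. \textbf{76} (1991), 81--95.

\end{thebibliography}

\end{document}
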